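\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cs}{2^\omega}
\newcommand{\fs}{2^{<\omega}}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\HCR}{\mathrm{HCR}}
\newcommand{\PCR}{\mathrm{PCR}}
\newcommand{\HPCR}{\mathrm{HPCR}}
\newcommand{\MLR}{\mathrm{MLR}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{When does a gambler need to know the bias?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A randomness test for a Bernoulli measure $\mu_p$ is called Hippocratic if it has no oracle for $p$. Kjos-Hanssen, Taveneaux and Thapen showed that for certain Martin-L\"of random $p$, withholding the oracle weakens computable randomness and stochasticity. We remove the assumption that $p$ is random. For partial computable randomness and for Kolmogorov--Loveland stochasticity, the Hippocratic and classical notions differ exactly when $p$ is noncomputable. For total computable strategies they differ for every $p$ of hyperimmune degree, and for every $p$ outside a set of packing dimension zero, but they agree for continuum many $p$. We also prove that every Hippocratic computably random sequence computes $p$, and that the two versions of Kolmogorov--Loveland randomness agree for every $p$. This answers both questions left open by those authors.
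\end{abstract}

\section{Introduction}

Let $\mu_p$ be the measure on $\cs$ under which the bits are independent and each equals $1$ with probability $p\in(0,1)$. When $p$ is not computable, a notion of algorithmic randomness for $\mu_p$ comes in two versions. In the \emph{classical} one the tests may consult $p$ as an oracle, and in the \emph{Hippocratic} one they may not. We ask for which $p$ this makes a difference.

For Martin-L\"of randomness it never does. Kjos-Hanssen \cite{K10} proved this by showing that a Hippocratic Martin-L\"of random sequence computes $p$; see \cite{BGHRS} for more general classes of measures. Kjos-Hanssen, Taveneaux and Thapen \cite{KTT} found that weaker notions behave differently. Their main theorem says that every $p$ in the class $\MLR$ of Martin-L\"of random reals computes, in polynomial time, a Hippocratic computably random sequence for $\mu_p$. Such a sequence cannot be classically random. They note that the same holds for partial strategies, and they prove a similar result for Kolmogorov--Loveland (KL) stochasticity when $p$ is also $\Delta^0_2$. These constructions use the digits of $p$ as coin tosses, and so they depend on the randomness of $p$.

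Their paper ends with two questions \cite[Remark 16]{KTT}. Does every Hippocratic computably random sequence compute $p$? Do the two versions of KL randomness agree? We answer yes to both, and we extend the separations as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.25\textwidth}p{0.21\textwidth}p{0.41\textwidth}}
\hline
Notion & Separated in \cite{KTT} & Here the two versions\\
\hline
partial computable & $p\in\MLR$ & differ iff $p$ is noncomputable\\
computable & $p\in\MLR$ & differ unless $p$ is hyperimmune-free and computes only sets of logarithmic complexity; agree for continuum many $p$\\
KL stochastic & $p\in\MLR\cap\Delta^0_2$ & differ iff $p$ is noncomputable\\
KL random & left open & agree for all $p$\\
\hline
\end{tabular}
\end{center}

The closest other work is on lowness, where the coin is fair and the oracle is unrelated to it. Only computable oracles are low for computable randomness (Nies \cite{N05}) or for KL randomness (Kjos-Hanssen \cite{K26}). The table shows that neither statement carries over to our setting. The reason is that a gambler who is denied $p$ can still learn about it from the sequence.

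\paragraph{Notation} Bits are numbered from $0$, and $X\re n$ consists of the first $n$ bits of $X$. We identify $p$ with its binary expansion, choosing the one with infinitely many zeros. For a string $\sigma$, the rational with these digits is $0.\sigma$, and $[\sigma]$ is the set of infinite extensions of $\sigma$. We write $\preceq$ for the prefix relation, $C$ for plain Kolmogorov complexity and $\log$ for the natural logarithm. We put $s^+=\max(s,0)$ and $s^-=\max(-s,0)$. A set has \emph{hyperimmune degree} if it computes a function that no computable function dominates, and otherwise it is \emph{hyperimmune-free}. For background see \cite{DH}.

\subsection{Hippocratic martingales}

Following \cite{KTT}, a gambler is specified by a \emph{stake function} $S:\fs\to\Q\cap[-1,1]$. After seeing $\sigma$ he bets the fraction $|S(\sigma)|$ of his capital, on $1$ if $S(\sigma)\ge0$ and on $0$ otherwise. At odds that are fair for the bias $q$, a stake $s$ and an outcome $x$ multiply the capital by
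\[
 r_q(s,x)=1+s^+\,\frac{x-q}{q}-s^-\,\frac{x-q}{1-q}.
\]
The resulting $p$-martingale is $\M^p_S(\sigma)=\prod_{i<|\sigma|}r_p(S(\sigma\re i),\sigma(i))$. A possibly partial $S$ \emph{succeeds} on $X$ if it is defined on all prefixes of $X$ and $\M^p_S$ is unbounded on them.

The class $\HCR_p$ of \emph{Hippocratic computably random} sequences consists of those on which no total computable stake function succeeds. Allowing partial computable stake functions gives $\HPCR_p$. Allowing the oracle $p$ gives the classical classes $\CR_p\subseteq\HCR_p$ and $\PCR_p\subseteq\HPCR_p$. These agree with the classes defined by $p$-computable martingales, since real stakes can be rounded towards zero with summable errors at the cost of a constant factor in the capital.

Section \ref{sec:cr} compares these classes. Two fixed schedules of decreasing bets, one on heads and one on tails, already force the outcomes to approximate $p$ at a known rate. So the Hippocratic gambler does learn $p$, but he learns it slowly, and our separations exploit the delay. A partial strategy with an oracle can wait for as long as it takes to find a digit of $p$ that its opponents guess wrongly. A total strategy cannot wait, and this lets us build a noncomputable $p$ whose new digits are needed only at moments when they are of little use.

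\subsection{Hippocratic stochasticity and KL randomness}

In Section \ref{sec:kl} the gambler may read the bits in any order. For stochasticity he only observes limiting frequencies, which are unaffected by perturbations of the bias that tend to zero. We use such perturbations to write into the sequence a set which, together with $p$, computes the whole sequence.

For KL randomness the delay disappears, as the gambler can learn $p$ from one half of the sequence before betting on the other. Liu and Meng \cite{LM} recently showed that KL randomness is strictly weaker than Martin-L\"of randomness, so this case is not an instance of \cite{K10}.

\section{Computable randomness}\label{sec:cr}

Our first theorem strengthens \cite[Theorem 1]{KTT}.

\begin{theorem}\label{thm:sep}
Let $p\in(0,1)$.
\begin{enumerate}
\item[(a)] If $p$ is computably random for the fair coin, then some $Q\in\HCR_p$ is computable from $p$ in polynomial time.
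\item[(b)] If $p$ has hyperimmune degree, then $\HCR_p\ne\CR_p$. If $p$ computes a sequence $B$ for which $C(B\re n)$ is not $O(\log n)$, then even $\HPCR_p\not\subseteq\CR_p$.
\item[(c)] $\HPCR_p=\PCR_p$ if and only if $p$ is computable.
\end{enumerate}
\end{theorem}

Every noncomputable $\Delta^0_2$ set has hyperimmune degree \cite{MM}. So for $\Delta^0_2$ biases, (b) shows that $\HCR_p=\CR_p$ exactly when $p$ is computable. Also, the reals satisfying a fixed bound $C(p\re n)\le c\log n+c$ have only polynomially many prefixes of each length. Hence the biases not covered by (b) form a set of packing dimension zero.

The next theorem shows that the oracle is never needed to recover the bias.

\begin{theorem}\label{thm:stat}
Every $X\in\HCR_p$ computes $p$. In fact, if $a_i=1/\lceil\sqrt{i+1}\,\rceil$ and $\hat p_n=\sum_{i<n}a_iX(i)\big/\sum_{i<n}a_i$, then $|\hat p_n-p|=o(\log n/\sqrt n)$.
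\end{theorem}

Finally, Theorem \ref{thm:sep}(c) has no analogue for total strategies.

\begin{theorem}\label{thm:same}
There are continuum many $p$ with $\HCR_p=\CR_p$.
\end{theorem}

\subsection{Separating the two notions}

As in \cite{KTT}, we replace $p$ by finite approximations. We use a different approximation in each round, so that the capital is still an exact martingale. Put
\[
 \ell(i)=\min\{i,\lfloor2\log_2(i+1)\rfloor\},\qquad q_i=0.(p\re\ell(i))1 .
\]
Then $q_i\in(0,1)$ is a multiple of $2^{-i-1}$ and $|q_i-p|=O(i^{-2})$. Fix a rational $\gamma>0$ with all $q_i\in[\gamma,1-\gamma]$. Let $\lambda$ be the product measure under which bit $i$ has bias $q_i$, and let
\[
 \tM_S(\sigma)=\prod_{i<|\sigma|}r_{q_i}(S(\sigma\re i),\sigma(i)).
\]
We set this to $0$ if $S$ is undefined on a proper prefix of $\sigma$. We use three facts.
\begin{itemize}
\item $\tM_S$ is a $\lambda$-supermartingale, and a martingale if $S$ is total. It satisfies $\tM_S(\sigma)\le\gamma^{-|\sigma|}$.
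\item Where $\M^p_S$ is defined, it is within a constant factor of $\tM_S$. Likewise $\lambda$ is within a constant factor of $\mu_p$. Indeed, $r_q(s,x)$ is a convex combination of $1$ and one of $0$, $1/q$, $1/(1-q)$, with coefficients independent of $q$, and $\sum|q_i-p|<\infty$.
\item The values $\tM_S(\sigma0)$ and $\tM_S(\sigma1)$ are rational and depend on $p$ only through $p\re\ell(|\sigma|)$. For partial computable $S$, running $S$ gives lower approximations to them that are eventually exact.
\end{itemize}
We also use Ville's inequality: for a nonnegative $\lambda$-supermartingale $\cN$, the sequences in $[\sigma]$ on which $\cN$ reaches $h$ at or after $\sigma$ have measure at most $\lambda(\sigma)\cN(\sigma)/h$.

\begin{proof}[Proof of Theorem \ref{thm:sep}(a)]
The construction is essentially that of \cite{KTT}. Divide $\mathbb N$ into consecutive intervals $J_0,J_1,\dots$ with $|J_n|=n+1$. Let $Q(n)=1$ exactly when $0.(p\re J_n)<q_n$. This takes polynomial time.

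Let $S$ be a total computable stake function. Given a string $\rho$ of length $\min J_n\ge n$, carry out the definitions with $\rho$ in place of $p$. This determines $q_0,\dots,q_n$, the string $Q\re n$, and the number $d(\rho)=\tM_S(Q\re n)$. Exactly a fraction $q_n$ of the extensions of $\rho$ across $J_n$ give $Q(n)=1$, so $d(\rho)$ is the average of $d$ over these extensions. Thus $d$ extends to a computable martingale for the fair coin. It is bounded on $p$, so $S$ does not succeed on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}(b)]
We give one construction and apply it twice. Fix a countable family $\mathcal S$ of stake functions. A \emph{condition} is a pair $(\sigma,\cN)$, where $\cN$ is a finite sum of positive rational multiples of functions $\tM_S$ with $S\in\mathcal S$, and $\cN(\sigma)<1$. A string $\tau\succeq\sigma$ \emph{survives} if $\cN(\tau')<1$ whenever $\sigma\preceq\tau'\preceq\tau$. Every survivor has a surviving child, and the survivors of each length at least $|\sigma|$ have $\lambda$-measure at least $\lambda(\sigma)(1-\cN(\sigma))>0$.

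It is enough to find uniformly $p$-computable clopen sets $U_n$, with $\mu_p(U_n)=O(n^{-2})$, such that
\begin{equation}\label{eq:dense}
 \text{each condition has, for infinitely many $n$, a survivor $\tau$ with $[\tau]\subseteq U_n$.}
\end{equation}
Indeed, we can then alternate two steps: replace $\sigma$ by a longer survivor inside a new $U_n$, and add to $\cN$ a small multiple of $\tM_S$ for the next $S\in\mathcal S$. In the limit we get an $X$ that lies in infinitely many $U_n$ and on which no member of $\mathcal S$ succeeds. The $p$-computable martingale $\sigma\mapsto\sum_n\sqrt n\,\mu_p(U_n\mid\sigma)$ is unbounded on $X$, so $X\notin\CR_p$.

\medskip\noindent\emph{Hyperimmune degree.} Here we adapt the argument of Bedregal and Nies \cite{BN}. Let $\mathcal S$ consist of the total computable stake functions, and let $f\le_Tp$ be dominated by no computable function. Let $U_n$ be the union of the $[\tau]$, $|\tau|=n$, such that some program $e\le n$ outputs $\tau$ on input $p\re n$ within $f(n)$ steps. The measure of $U_n$ is exponentially small.

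Fix a condition $(\sigma,\cN)$. Consider the program which, given $\rho$ with $|\rho|\ge|\sigma|$, evaluates $\cN$ with $\rho$ in place of $p$ and extends $\sigma$ to length $|\rho|$, always taking a child with the smaller value. Its running time is bounded by a computable function of $|\rho|$, which $f$ exceeds infinitely often. On input $p\re n$ it outputs a survivor. This proves \eqref{eq:dense}.

\medskip\noindent\emph{Superlogarithmic complexity.} Let $\mathcal S$ consist of all partial computable stake functions. We combine the independent events familiar from lowness proofs \cite{TZ,N05} with a Reed--Solomon code.

For $n\ge2$ let $F_n$ be the field whose size is the least prime above $n^4$, so $|F_n|\le2n^4$. For $\beta\in\{0,1\}^n$ let $P_\beta\subseteq F_n^2$ be the graph of the polynomial $\sum_{i<n}\beta(i)x^i$. Two distinct such graphs share fewer than $n$ points. So the union of $n^3$ of them has at least $n^3\cdot n^4-n^6\cdot n/2=n^7/2$ points.

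Let $k_n$ be least with $(1-q_n)^{k_n}\le n^{-6}$. Then $k_n=O(\log n)$ and $(1-p)^{k_n}=\Theta(n^{-6})$. For $n=2,3,\dots$ in turn, lay out consecutive intervals $I_{n,z}$ of length $k_n$, one for each $z\in F_n^2$. Those for $n$ end at a position $s_n=n^{O(1)}$. The event $E_{n,z}$ that a sequence is zero throughout $I_{n,z}$ has measure $\Theta(n^{-6})$ under both $\mu_p$ and $\lambda$. Put
\[
 U_n=\bigcup_{z\in P_{B\re n}}E_{n,z},\qquad\text{so that }\mu_p(U_n)=O(n^{-2}).
\]

Suppose that \eqref{eq:dense} fails for $(\sigma,\cN)$. Let $W_n$ be the set of $z$ such that no survivor of length $s_n$ is zero throughout $I_{n,z}$. Then $P_{B\re n}\subseteq W_n$ for large $n$. The survivors have measure bounded away from zero and avoid $|W_n|$ independent events of measure $\Theta(n^{-6})$. Hence $|W_n|=O(n^6)$, and for large $n$ fewer than $n^3$ strings $\beta$ have $P_\beta\subseteq W_n$. We can enumerate these strings from $n$ and the $O(\log n)$ bits of $p\re\ell(s_n)$, because failure to survive is a c.e.\ property given these bits. Describing $B\re n$ by its place in the enumeration gives $C(B\re n)=O(\log n)$, a contradiction.
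\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}(c)]
One direction is immediate, so let $p$ be noncomputable. We build $X\in\HPCR_p$ together with a partial $p$-computable stake function $L$ that succeeds on it.

The construction proceeds in rounds. In each round $L$ searches for a string at which it can bet on a digit of $p$ without the Hippocratic gamblers profiting. The search may stall because one of them diverges. Then $L$ may lose its bet, but the loss tells it that one opponent fewer remains.

Let $S_0,S_1,\dots$ be an effective list of the partial computable stake functions. Call $S_e$ \emph{alive at $\tau$} if it is defined on all proper prefixes of $\tau$. Put $h_i=2-2^{-i}$. The state at the start of round $r$ consists of a string $\sigma$, numbers $k,d$, and a sum $\cN=\sum_{e<k}c_e\tM_{S_e}$ with positive rational coefficients, such that
\begin{equation}\label{eq:inv}
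 \cN(\sigma)\le h_{2r},\qquad\text{at most $d$ of $S_0,\dots,S_{k-1}$ are alive at $\sigma$.}
\end{equation}
In round $0$ the string is empty and $k=d=0$.

\medskip\noindent\emph{The search.} Call $\tau\succeq\sigma$ \emph{bad} if $\cN(\tau')>h_{2r+1}$ for some $\sigma\preceq\tau'\preceq\tau$, and \emph{good} otherwise. The good strings of each length at least $|\sigma|$ have $\lambda$-measure at least $\delta=\lambda(\sigma)(1-h_{2r}/h_{2r+1})>0$. Let $n_0>|\sigma|$ be least with $\sum_{n\ge n_0}(1-\gamma)^n<\delta$.

For $n=n_0,n_0+1,\dots$, go in lexicographic order through the extensions $\tau$ of $\sigma$ of length $n$ that extend no string listed earlier in this round. \emph{List} $\tau$. Then run $S_0,\dots,S_{k-1}$ on all prefixes of $\tau$, including $\tau$, until one of the following occurs.
\begin{enumerate}
\item[(i)] The computations that have converged show that $\tau$ is bad. Go on to the next string of length $n$.
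\item[(ii)] Case (i) does not apply, and $d$ of the functions have converged on all these prefixes. By \eqref{eq:inv} the others are not alive at $\sigma$. So $\tau$ is good and we know $\cN(\tau0)$ and $\cN(\tau1)$ exactly. Let $b_n$ be the bit giving the larger value, or $0$ in a tie. If $b_n=p(n)$, go on to length $n+1$. Otherwise halt.
\end{enumerate}
The search never exhausts a length $n$. The shorter listed strings are bad except for one of each length, so by the choice of $n_0$ some good string of length $n$ extends none of them, and a good string is not rejected by (i).

Only finitely many strings are listed. Otherwise $b_n=p(n)$ for all $n\ge n_0$. But the search up to the production of $b_n$ uses only $p\re n$ and fixed finite data, so $p$ would be computable by recursion.

\medskip\noindent\emph{Ending the round.} Let $\tau$ be the last string listed, and let $n=|\tau|$. It is good, since otherwise (i) would eventually apply. If the search halts, put $x=p(n)$. Then $x\ne b_n$, so $\cN(\tau x)\le\cN(\tau)$. If the search stalls at $\tau$, take any bit $x$ with $\cN(\tau x)\le\cN(\tau)$. In this case fewer than $d$ of the functions are alive at $\tau x$.

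The next string is $\sigma'=\tau x$. At $\tau$ we let $L$ bet half its capital on $p(n)$, and elsewhere in the round it stakes nothing. If $x\ne p(n)$, then the search stalled, and we lower $d$ by one. Next, if $\tM_L(\sigma')>k$, we add $c_k\tM_{S_k}$ to $\cN$, where $c_k=(h_{2r+2}-h_{2r+1})\gamma^{|\sigma'|}$, and we raise both $k$ and $d$ by one. Now \eqref{eq:inv} holds for round $r+1$. Let $X$ be the union of the strings $\sigma$.

\medskip\noindent\emph{Verification.} While $k$ stays fixed, $L$ loses at most $d$ bets, each of which halves $\tM_L$. Each other round multiplies $\tM_L$ by at least $\frac12+\frac1{2(1-\gamma)}>1$. Hence $k$ tends to infinity and $\tM_L$ is unbounded on $X$. Every $S_e$ is eventually included in $\cN$, and from then on $\tM_{S_e}\le2/c_e$ along $X$. So $X\in\HPCR_p$.

It remains to compute $L(\rho)$ from $p$. Starting in round $0$, run the search until it lists a string $\tau$ comparable with $\rho$. If $\tau$ properly extends $\rho$, stake nothing. If $\tau=\rho$, bet half on $p(|\tau|)$. If $\rho$ properly extends $\tau$, update the state using $x=\rho(|\tau|)$ and repeat in the next round. The update depends only on the old state, $\tau$, $x$ and $p$. Since the strings listed in a round are pairwise incomparable, this procedure halts with the intended stake on every prefix of $X$. Thus $X\notin\PCR_p$.
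\end{proof}

\subsection{Recovering the bias}

For a total stake function $a$ and a sequence $X$, write
\[
 G_a(m,n)=\sum_{m\le i<n}a(X\re i)\,(X(i)-p),\qquad V_a(m,n)=\sum_{m\le i<n}a(X\re i)^2 .
\]
Call $X$ \emph{balanced for $a$} if for every $\theta>0$ there is a $c$ such that
\[
 |G_a(0,n)|\le\theta V_a(0,n)+c\qquad\text{for all }n.
\]
The next lemma rests on the second-order estimates for the logarithm that are standard in game-theoretic proofs of the strong law \cite{SV}. Its proof is in Section \ref{sec:post}.

\begin{lemma}\label{lem:lin}
A sequence is in $\HCR_p$ if and only if it is balanced for all total computable stake functions. It is in $\CR_p$ if and only if it is balanced for all total $p$-computable stake functions.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Apply Lemma \ref{lem:lin} to $a(\sigma)=a_{|\sigma|}$. Since $V_a(0,n)\le1+\log n$, we get $G_a(0,n)=o(\log n)$. Dividing by $\sum_{i<n}a_i\ge\sqrt n/2$ gives the estimate. In particular $|\hat p_n-p|\le n^{-1/3}$ for all large $n$, so $X$ computes $p$.
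\end{proof}

\subsection{Biases for which the two notions agree}

We force with computable perfect trees, as in the construction of hyperimmune-free degrees \cite{MM}. Such a tree is a nonempty decidable set of strings, closed under prefixes, in which every node has two incomparable extensions.

Let $T_*$ be the tree of strings that have $0$ in every even position and $1$ in position $1$. Its paths lie in $[1/4,1/3]$. Two paths that first differ at position $m$ are at distance at least $\frac23\,2^{-m-1}>2^{-m-2}$.

\begin{lemma}\label{lem:thin}
Let $T\subseteq T_*$ be a computable perfect tree and $\Phi$ a Turing functional. There is a computable perfect tree $T'\subseteq T$ such that, for each path $p$ of $T'$ for which $\Phi^p$ is a total stake function, every $X\in\HCR_p$ is balanced for $\Phi^p$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:same}]
Define trees $T_\alpha$ for $\alpha\in\fs$, starting with $T_*$. If $|\alpha|=e$, apply Lemma \ref{lem:thin} to $T_\alpha$ and the $e$th functional. Let $T_{\alpha0}$ and $T_{\alpha1}$ be the restrictions of the resulting tree to the two sides of a branching node. For each $A\in\cs$ the trees $T_{A\re e}$ have a common path $p$ by compactness, and different $A$ give different $p$. For such a $p$, every $X\in\HCR_p$ is balanced for all total $p$-computable stake functions. So $X\in\CR_p$ by Lemma \ref{lem:lin}.
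\end{proof}

\subsection{Proofs of the lemmas}\label{sec:post}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
The same argument works with and without the oracle. Put $\eta=\min(p,1-p)$.

Suppose that no stake function of the given kind succeeds on $X$. First let $a\ge0$, and take a rational $0<\epsilon\le\eta/2$. The stake function $\epsilon a$ multiplies the capital at step $i$ by $1+y_i$, where $y_i=\epsilon a(X\re i)(X(i)-p)/p$. As $|y_i|\le1/2$, we have $\log(1+y_i)\ge y_i-y_i^2$. The capital is bounded, so
\[
 G_a(0,n)\le(\epsilon/\eta)V_a(0,n)+O(1).
\]
The stake function $-\epsilon a$ gives the same bound for $-G_a(0,n)$. For general $a$, apply this to $a^+$ and $a^-$ and use $V_a=V_{a^+}+V_{a^-}$.

Conversely, let $X$ be balanced for $S^+$ and $S^-$, and put $y_i=r_p(S(X\re i),X(i))-1$. If some $y_i=-1$, then $S$ does not succeed. Otherwise $y_i\in(-1,1/\eta]$ and $|y_i|\ge\eta|S(X\re i)|$. Choose $\kappa>0$ with $\log(1+y)\le y-\kappa y^2$ on this interval. Then
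\[
 \log\M^p_S(X\re n)\le\frac{G_{S^+}(0,n)}{p}-\frac{G_{S^-}(0,n)}{1-p}-\kappa\eta^2V_S(0,n).
\]
Taking $\theta=\kappa\eta^3$ shows that this is bounded above.
\end{proof}

For Lemma \ref{lem:thin}, each branching of $T'$ will create an interval of time in which the Hippocratic gambler does not know the stakes of $\Phi^p$. We place the branching so that, with high probability, either those stakes are negligible or $\Phi^p$ has already staked a great deal. Liu and Meng \cite{LM} use a related averaging argument to place parity constraints where strategies stake little.

\begin{proof}[Proof of Lemma \ref{lem:thin}]
Say that $\rho$ \emph{decides below $n$} if, for every string $\tau$ of length less than $n$, the computation $\Phi^\rho(\tau)$ halts within $|\rho|$ steps with a value in $\Q\cap[-1,1]$. If for some $n$ there is a node of $T$ with no extension in $T$ deciding below $n$, we restrict $T$ to that node and are done. So assume that such extensions always exist.

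\medskip\noindent\emph{The tree.} For each string $\alpha$ we define a node $\rho_\alpha\in T$ and a time $n_\alpha$. For empty $\alpha$ these are $01$ and $1$. Given $\rho=\rho_\alpha$ and $n=n_\alpha$, put $j=|\alpha|+1$ and $K=2^jn$. Search for numbers $u,v$ and nodes $\nu,\rho^0,\rho^1$ of $T$ such that, for $b=0,1$:
\begin{enumerate}
\item[(T1)] $\nu\succeq\rho$ decides below $u$, and $n<u<v$, and $v\ge2^{3|\nu|+15}$.
\item[(T2)] $\rho^b\succeq\nu b$ has length at least $v$ and decides below $v$.
\item[(T3)] Let $p_b=0.\rho^b$, and let $a_b$ denote the stakes decided by $\rho^b$. The set $E_b$ of sequences along which
\[
 V_{a_b}(0,u)<jn\quad\text{and}\quad V_{a_b}(u,v)>K^{-2}
\]
satisfies $\mu_{p_b}(E_b)\le2^{-(j+2)n}$.
\end{enumerate}
These conditions are decidable. Put $\rho_{\alpha b}=\rho^b$ and $n_{\alpha b}=v$, and let $T'$ consist of the prefixes of the $\rho_\alpha$.

We must show that the search ends. Suppose not, and put $\xi_0=\rho$ and $v_0=n+1$. Given $\xi_k$ and $v_k$, we can satisfy (T1) and (T2) with $\nu\succeq\xi_k$ and $u=v_k$. Then (T3) fails for some $b$, and we put $\xi_{k+1}=\rho^b$, $v_{k+1}=v$ and $D_k=E_b$. Let $p^*$ be the union of the $\xi_k$. Changing the bias by $\delta$ changes the probability of an event on $v$ bits by at most $v\delta$. Hence
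\[
 \mu_{p^*}(D_k)\ge2^{-(j+2)n}-v_{k+1}2^{-v_{k+1}},
\]
and $\sum_k\mu_{p^*}(D_k)=\infty$. But all the $D_k$ refer to the same stake function $\Phi^{p^*}$, and their intervals $[v_k,v_{k+1})$ are disjoint. So no sequence lies in more than $jnK^2+1$ of them, a contradiction. Thus $T'$ is a computable perfect tree.

\medskip\noindent\emph{Following the path.} Let $p$ be a path of $T'$, let $a=\Phi^p$, and let $X\in\HCR_p$. At the $j$th step of the construction along $p$, denote the times $n,u,v$ by $n_j<u_j<n_{j+1}$, and let $b_j$ be the side that $p$ takes. The symbols $\nu,K,p_b,a_b,E_b$ will refer to the step under discussion.

We have $|p_0-p_1|>2^{-|\nu|-2}$. By Theorem \ref{thm:stat}, for large $j$ and $v=n_{j+1}$,
\[
 |\hat p_v-p_{b_j}|\le v^{-1/3}+2^{-v}\le2^{-|\nu|-4}.
\]
So $b_j$ is found by asking which of $p_0,p_1$ is nearer to $\hat p_v$. With finitely many $b_j$ given as advice, an algorithm reading $X$ therefore knows all the data of step $j$, except $b_j$, by time $n_j$. On other inputs it follows some other path of $T'$, so it is total. Consequently, stakes specified on each $[n_j,n_{j+1})$ from these data are given along $X$ by a total computable stake function.

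For any total computable $w$ and any $\theta\in(0,1]$, Lemma \ref{lem:lin} gives a $c\ge0$ with
\begin{equation}\label{eq:loc}
 |G_w(n_j,m)|\le\theta V_w(n_j,m)+2n_j+c\qquad\text{for all $j$ and all $m\ge n_j$,}
\end{equation}
because $|G_w(0,n_j)|$ and $V_w(0,n_j)$ are at most $n_j$.

\medskip\noindent\emph{Four estimates.} Fix $\theta\in(0,1]$. Call the intervals $[n_j,u_j)$ \emph{safe} and the intervals $[u_j,n_{j+1})$ \emph{unsafe}. In (B), (C) and (D) we define two stake functions, one using $b=0$ at every step and one using $b=1$. At step $j$ we apply \eqref{eq:loc} to the one with $b=b_j$. Only finitely many functions occur, so one constant $c$ serves throughout.

(A) On a safe interval $a$ is decided by $\nu$. Let $w=a$ on the safe intervals and $w=0$ elsewhere. By Lemma \ref{lem:lin}, the safe intervals contribute to $G_a(0,m)$ a total of absolute value at most $\theta V_a(0,m)+c$.

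(B) Let $w=a_b$ on the unsafe intervals and $w=0$ elsewhere. Then
\[
 |G_a(u_j,m)|\le\theta V_a(u_j,m)+2n_j+c\qquad(u_j\le m\le n_{j+1}).
\]

(C) On each unsafe interval let $w=Ka_b$ for as long as the sum of the squares of these values in the interval, including the current one, is at most $1$. Let $w=0$ otherwise. If $V_a(u_j,n_{j+1})\le K^{-2}$, the cutoff does not act for $b=b_j$, and
\[
 |G_a(u_j,m)|\le(1+2n_j+c)/K\le(c+3)2^{-j}\qquad(u_j\le m\le n_{j+1}).
\]

(D) We claim that $X\notin E_{b_j}$ for all large $j$. Write $n=n_j$ and $v=n_{j+1}$. Let $Z(\tau)=\mu_{p_b}(E_b\mid\tau)+2^{-jn}$, and put
\[
 w(\tau)=\frac{Z(\tau1)-Z(\tau0)}{4Z(\tau)}\qquad(n\le|\tau|<v).
\]
Since $p_b\in[1/4,1/3]$, we have $|w|\le1$. Also $Z(\tau x)/Z(\tau)=1+y$, where $y=4w(\tau)(x-p_b)$ satisfies $-1<y\le3$ and $|y|\ge|w(\tau)|$. On this range $\log(1+y)\le y-y^2/8$.

Now suppose $b=b_j$ and $X\in E_b$. Then $Z(X\re v)\ge1$. Since $\mu_{p_b}(X\re n)\ge4^{-n}$, (T3) gives $Z(X\re n)\le2^{1-jn}$. Using $|p-p_b|\le2^{-v}$, and then \eqref{eq:loc} with $1/32$ in place of $\theta$, we obtain
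\[
 (jn-1)\log2\le4G_w(n,v)+4v2^{-v}-\tfrac18V_w(n,v)\le8n+4c+2 .
\]
This is impossible for large $j$, which proves the claim.

\medskip\noindent\emph{Conclusion.} Choose $j_0\ge3/\theta$ such that the claim in (D) holds for all $j\ge j_0$. Call $j\ge j_0$ \emph{heavy} if $V_a(0,u_j)\ge jn_j$. By (D), estimate (C) applies to every $j\ge j_0$ that is not heavy.

Given $m$, let $j$ be the largest heavy index with $u_j\le m$. We bound the absolute contributions of the unsafe intervals to $G_a(0,m)$. Those before the $j$th contribute at most $n_j$ in all. The $j$th contributes at most $\theta V_a(0,m)+2n_j+c$ by (B). The later ones contribute at most $c+3$ in all by (C). Moreover,
\[
 3n_j\le\theta jn_j\le\theta V_a(0,m).
\]
If there is no such $j$, the unsafe intervals contribute at most $n_{j_0}+c+3$. Adding (A), we find in both cases that $|G_a(0,m)|\le3\theta V_a(0,m)+O(1)$. As $\theta$ was arbitrary, $X$ is balanced for $a$.
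\end{proof}

\section{Kolmogorov--Loveland stochasticity and randomness}\label{sec:kl}

We now let the gambler choose the order in which he reads the bits. For background see \cite{MMNRS}. We write $X=X_0\oplus X_1$ for the splitting into even and odd positions.

\subsection{Definitions}

\begin{definition}
A \emph{selection rule} is a partial function which, given the bits read so far, names an unread position and declares whether its bit is to be selected or only scanned. A sequence is \emph{$\mu_p$-KL stochastic} if every infinite subsequence selected from it by a partial $p$-computable rule has limiting frequency of ones equal to $p$.
\end{definition}

\begin{definition}
A \emph{KL strategy} is a partial function which, given the bits read so far, names an unread position and a stake $s\in\Q\cap[-1,1]$. If the bit there is $x$, the capital is multiplied by $r_p(s,x)$. A sequence is \emph{$\mu_p$-KL random} if no partial $p$-computable KL strategy has unbounded capital on it.
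\end{definition}

In each case the \emph{Hippocratic} notion is obtained by removing the oracle $p$.

\subsection{Hippocratic stochasticity is stochasticity only for computable biases}

The next theorem extends the separation in \cite[Theorem 12]{KTT} as far as possible. We use the theorem of Posner and Robinson \cite{PR}: for every noncomputable $p$ there is a set $A$ with $p\oplus A\equiv_TA'$. The use of biases converging to $p$ goes back to van Lambalgen \cite{vL} and Shen \cite{Shen}, and is also the basis of the proof in \cite{KTT}.

\begin{theorem}\label{thm:stoch}
The Hippocratic $\mu_p$-KL stochastic sequences and the $\mu_p$-KL stochastic sequences are the same if and only if $p$ is computable.
\end{theorem}

\begin{proof}
Let $p$ be noncomputable and take $A$ as above. Since $p\le_TA'$, there are $A$-computable rationals $\beta_k\to p$, which we may take in $[\gamma,1-\gamma]$ for some rational $\gamma>0$. Divide the even positions into consecutive blocks $I_1,J_1,I_2,J_2,\dots$ with $|I_k|=|J_k|=k^4$. Let $\lambda$ now be the product measure with bias
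\[
 \beta_k\text{ on }I_k,\qquad \beta_k+(-1)^{A(k)}\frac{\gamma}{2k}\text{ on }J_k,\qquad \beta_k\text{ at position }2k+1 .
\]
This measure is $A$-computable, and its biases tend to $p$. The leftmost path of a nonempty $\Pi^0_1(A)$ class of random sequences gives an $X\le_TA'$ that is Martin-L\"of random for $\lambda$ relative to $A$.

We check that $X$ is Hippocratic stochastic, as in \cite[Lemmas 11 and 13]{KTT}. Suppose a computable rule selects bits $x_0,x_1,\dots$ whose frequency has upper limit greater than $p$. Bet a small fixed fraction $\epsilon$ on $1$ at each selected position, at odds that are fair for $\lambda$. No position is read twice, so the biases of the selected bits tend to $p$. After $m$ bets the logarithm of the capital is thus at least
\[
 \frac{\epsilon}{p}\sum_{i<m}(x_i-p)-O(\epsilon^2m)-o(m),
\]
which is unbounded for small $\epsilon$. By Ville's inequality, the sets on which this capital exceeds $2^k$ form a Martin-L\"of test for $\lambda$ relative to $A$. This contradicts the choice of $X$. The lower limit is treated in the same way.

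By Chebyshev's inequality, the frequency in $I_k$ or $J_k$ differs from its bias by $\gamma/(4k)$ or more with probability $O(k^{-2})$. These events form a Solovay test relative to $A$, so $X$ lies in only finitely many of them. For large $k$, comparing the two frequencies therefore reveals $A(k)$. Hence $p\oplus X_0$ computes $A'$, and so it computes $X_1$. A $p$-computable rule can now scan even positions to work out each odd bit, and select just those odd bits that equal $1$. There are infinitely many of them, since $X_1$ has frequency $p$. So $X$ is not $\mu_p$-KL stochastic. The converse is immediate.
\end{proof}

\subsection{Kolmogorov--Loveland randomness}

It was shown in \cite[Theorem 15]{KTT}, using the splitting argument of \cite{MMNRS}, that the two versions of KL randomness agree if and only if every Hippocratic KL random sequence computes $p$. Theorem \ref{thm:stat} supplies this condition. We include the short deduction.

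\begin{theorem}\label{thm:kl}
For every $p\in(0,1)$, a sequence is Hippocratic $\mu_p$-KL random if and only if it is $\mu_p$-KL random.
\end{theorem}

\begin{proof}
Let $X$ be Hippocratic $\mu_p$-KL random. Then $X_0,X_1\in\HCR_p$, so each of them computes $p$ by Theorem \ref{thm:stat}. Suppose that a $p$-computable KL strategy has unbounded capital on $X$. This capital is the product of a factor from the even positions and a factor from the odd positions. One of them, say the first, is unbounded.

Simulate the strategy, answering its oracle queries by scanning odd positions and computing $p$ from $X_1$. When it visits an odd position, look up the bit, scanning it with stake zero if it has not been read. When it visits an even position, copy its stake. The simulation uses no oracle and its capital is the unbounded factor, a contradiction. The other direction is immediate.
\end{proof}

\begin{remark}
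For total monotone strategies we have not obtained an exact description of the biases with $\HCR_p=\CR_p$. By Theorems \ref{thm:sep} and \ref{thm:same} there are continuum many of them, and each is hyperimmune-free and computes only sequences of logarithmic complexity. We do not know whether this property of $p$ depends only on its Turing degree.
\end{remark}

\end{document}
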